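# Integrating IM forms with values in a VB-groupoid by the Poincaré lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drummond and Egea proved that, on a source 1-connected Lie groupoid, multiplicative forms with values in a VB-groupoid correspond bijectively to IM forms. We give a short, elementary proof of the full theorem. A form is multiplicative exactly when it solves a linear first-order system along the source fibres. The IM equations are the compatibility conditions of this system, and the Poincaré lemma solves it.

## 1. Introduction

### Previous results

The infinitesimal description of multiplicative forms is due to Bursztyn–Crainic–Weinstein–Zhu [BCWZ] for closed 2-forms, and to Arias Abad–Crainic [AC] and Bursztyn–Cabrera [BC] for all scalar forms. Crainic–Salazar–Struchiner [CSS] treated coefficients in a representation, using jet groupoids. The general case of coefficients in a VB-groupoid $V$ is the main theorem of Drummond–Egea [DE, Theorems 1.1 and 3.9].

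The proof in [DE] follows the method of [BC, BD]. It regards a form as a function on the groupoid $\mathbb G=TG\oplus\dots\oplus TG\oplus V^*$ and has four stages:

1. Describe the Lie algebroid of $\mathbb G$ by generators and brackets, using $\mathrm{Lie}(TG)\cong TA$, the fat groupoids of $V$ and $V^*$, and duality of double vector bundles.
2. Build a cochain on this algebroid from the infinitesimal data, and show that it is well defined.
3. Match the cocycle condition with the IM equations.
4. Integrate the cocycle, and use [BD, Proposition A.3] to see that the resulting function is multilinear and skew.

I know of no other proof of the general theorem. For coefficients in a representation, the van Est theorem of [CD] and the later local formulas of [CMS] also pass through $\mathbb G$. Obster [O] has recently recast VB-groupoids in terms of fat groupoids, and announces further work on multiplicative tensors.

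### What is new

The contribution of this paper is a proof of the theorem that dispenses with all four stages. It uses no duals, no fat or jet groupoid, no tangent algebroid, and no integration theorem from Lie theory. Beyond the definitions, it needs only Cartan calculus, descent of basic forms, the Poincaré lemma and covering spaces.

The unknown is a differential form throughout, so multilinearity and skew-symmetry never have to be recovered. One list of identities (Lemma 3) serves for both differentiation and integration. As a by-product we obtain the exact obstruction to integration when the source fibres are only connected (§7). The separate Morita invariance result of [DE] is not treated here.

Two ideas are borrowed. The system in §4 is the analogue of characterizations of multiplicative multivector fields [ILX, Theorem 2.19] and tensors [BD, Theorem 3.11]. In [BD] that system defines the infinitesimal data, while existence is proved on $\mathbb G$; here we solve it directly. Continuation along source fibres is the classical way to integrate cocycles and morphisms [WX, MM].

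## 2. The theorem

Let $G\rightrightarrows M$ be a Lie groupoid, with $gh$ defined when $s(g)=t(h)$. As usual, $M$ and the source fibres are Hausdorff, but $G$ need not be. Its Lie algebroid $A=\ker Ts|_M$ has anchor $\rho$, and its bracket is that of the right-invariant vector fields $\vec\alpha$.

Let $V\rightrightarrows E$ be a *VB-groupoid* over $G$. This is a Lie groupoid such that $V\to G$ and $E\to M$ are vector bundles and all structure maps are vector bundle maps over those of $G$. Its source and target $\tilde s,\tilde t$ are submersions, hence fibrewise surjective. We regard units as inclusions and write $0_g$ for the zero of $V_g$. The *core* is $C=\ker\tilde s|_M$, and $\partial=\tilde t|_C:C\to E$.

### Linear vector fields

A vector field $\xi$ on a vector bundle $W\to N$ is *linear* over $X\in\mathfrak X(N)$ if it is a vector bundle map $W\to TW$ over $X:N\to TN$. In a local trivialization, $\xi(n,v)=(X(n),a(n)v)$ for a matrix function $a$. Its local flow $\Psi_\tau$ is fibrewise linear and covers the flow $\psi_\tau$ of $X$. For $w\in\Omega(N,W)$ put

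$$
L_\xi w=\frac{d}{d\tau}\Big|_{0}\Psi_{-\tau}\circ w\circ T\psi_\tau,
\qquad\text{so that locally}\quad L_\xi w=\mathcal L_Xw-aw .
$$

On sections, $L_\xi$ is the derivation determined by $(L_\xi\sigma)^\uparrow=[\xi,\sigma^\uparrow]$, where $\uparrow$ is the vertical lift. On forms it is the Leibniz extension of this derivation, as in [DE]. The local formula gives the Cartan rules

$$
[L_\xi,L_{\xi'}]=L_{[\xi,\xi']},\qquad
[L_\xi,i_Y]=i_{[X,Y]},\qquad
L_{f\xi}=fL_\xi+df\wedge i_X. \tag{2.1}
$$

### Linear sections

The Lie algebroid $\mathfrak v\to E$ of $V$ is also a vector bundle over $A$. Let $\Gamma_{\rm lin}$ be the space of sections $\eta:E\to\mathfrak v$ that are vector bundle maps over some $\mathrm{pr}(\eta)\in\Gamma(A)$. **When $\eta$ and $\alpha$ occur together, $\alpha=\mathrm{pr}(\eta)$; likewise $\alpha'=\mathrm{pr}(\eta')$.**

For $c\in\Gamma(C)$ and a bundle map $\Phi:E\to C$, define sections of $\mathfrak v$ by

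$$
\mathcal Bc(e)=\frac d{d\tau}\Big|_0\big(e+\tau c(x)\big),\qquad
\mathcal B\Phi(e)=\frac d{d\tau}\Big|_0\big(e+\tau\Phi(e)\big),\qquad e\in E_x .
$$

The linear sections over $\alpha$ are the splittings of the surjection $\alpha^*\mathfrak v\to E$, whose kernel is $C$. This gives the standard exact sequence of $C^\infty(M)$-modules [GM]

$$
0\to\Gamma(\mathrm{Hom}(E,C))\xrightarrow{\ \mathcal B\ }\Gamma_{\rm lin}\xrightarrow{\ \mathrm{pr}\ }\Gamma(A)\to0. \tag{2.2}
$$

For $\eta\in\Gamma_{\rm lin}$, the vector $\vec\eta(v)$ is the product in $TV$ of $\eta(\tilde tv)$ and the zero tangent vector at $v$. So $\vec\eta$ is a composite of vector bundle maps, and is therefore a linear vector field over $\vec\alpha$ (compare [ETV]). In particular, $\Gamma_{\rm lin}$ is closed under brackets and $\mathrm{pr}$ preserves them. Moreover, $\vec\eta$ is $\tilde t$-related to the linear vector field $\rho_{\mathfrak v}(\eta)=T\tilde t\circ\eta$ on $E$.

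The *fat representation* [GM] consists of the derivations $\nabla_\eta$ of $C$ and $E$ defined by

$$
\mathcal B(\nabla_\eta c)=[\eta,\mathcal Bc],\qquad \nabla_\eta u=L_{\rho_{\mathfrak v}(\eta)}u
\qquad(c\in\Gamma(C),\ u\in\Gamma(E)).
$$

We use the same short notation on $G$ and on $M$:

- On $\Omega(G,V)$, we write $i_\alpha=i_{\vec\alpha}$ and $L_\eta=L_{\vec\eta}$. The latter is $L_{\Delta_\eta}$ in [DE].
- On $\Omega(M,C)$ and $\Omega(M,E)$, we write $i_\alpha=i_{\rho(\alpha)}$ and $L_\eta(\phi\otimes u)=\mathcal L_{\rho(\alpha)}\phi\otimes u+\phi\otimes\nabla_\eta u$. The latter is $L_{\nabla_\eta}$ in [DE].

### Statement

Fix $q\ge0$; forms of negative degree are zero. A form $\vartheta\in\Omega^q(G,V)$ is *multiplicative* if it is a groupoid morphism $\bigoplus^qTG\to V$.

A *triple* $(D,l,\theta)$ consists of an $\mathbb R$-linear operator $D:\Gamma_{\rm lin}\to\Omega^q(M,C)$, a vector bundle map $l:A\to\wedge^{q-1}T^*M\otimes C$, and a form $\theta\in\Omega^q(M,E)$. It is an *IM $q$-form* if

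$$
\begin{aligned}
D(\mathcal B\Phi)&=-\Phi\circ\theta, &&\text{(C1)}\\
D(f\eta)&=fD(\eta)+df\wedge l(\alpha), &&\text{(C2)}\\
D([\eta,\eta'])&=L_\eta D(\eta')-L_{\eta'}D(\eta), &&\text{(IM1)}\\
l([\alpha,\beta])&=L_\eta l(\beta)-i_\beta D(\eta), &&\text{(IM2)}\\
i_\alpha l(\beta)&=-i_\beta l(\alpha), &&\text{(IM3)}\\
L_\eta\theta&=\partial D(\eta), &&\text{(IM4)}\\
i_\alpha\theta&=\partial\, l(\alpha) &&\text{(IM5)}
\end{aligned}
$$

for all $\Phi:E\to C$, $f\in C^\infty(M)$, $\eta,\eta'\in\Gamma_{\rm lin}$ and $\alpha,\beta\in\Gamma(A)$.

Write $w|_M$ for the pull-back of a form $w$ along the unit embedding.

**Theorem (Drummond–Egea).** *For every multiplicative $\vartheta\in\Omega^q(G,V)$, the formulas*

$$
D(\eta)=(L_\eta\vartheta)|_M,\qquad l(\alpha)=(i_\alpha\vartheta)|_M,\qquad\theta=\vartheta|_M \tag{2.3}
$$

*define an IM $q$-form. If the source fibres of $G$ are connected and simply connected, this is a bijection from multiplicative $q$-forms to IM $q$-forms.*

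## 3. Right and left translates

The letter $U$ denotes a tuple of tangent vectors at a point $g\in G$. Tangent maps and groupoid operations act on tuples entrywise.

For $\omega\in\Omega(M,C)$, define $\omega^R\in\Omega(G,V)$ by

$$
\omega^R(U)=\omega(Tt\,U)\cdot0_g .
$$

Then $\omega^R|_M=\omega$ and $\tilde t\,\omega^R=t^*(\partial\omega)$.

Put $K=\ker\tilde t|_M$ and $F=\wedge^qT^*M\otimes K$. For a section $\kappa$ of $s^*F$, define a $V$-valued $q$-form by

$$
\kappa^L(U)=0_g\cdot\kappa(g)(Ts\,U).
$$

On the source fibre $s^{-1}(x)$, the section $\kappa$ is a function with values in the fixed vector space $F_x$. It therefore has an ordinary derivative $\vec\alpha\kappa$ along $\vec\alpha$.

**Lemma 1.** *The following hold on any open subset of $G$.*

**(a)** *$i_\alpha\omega^R=(i_\alpha\omega)^R$ and $L_\eta\omega^R=(L_\eta\omega)^R$.*

**(b)** *If $\tilde tw=t^*\theta$, then*
$$\tilde t\,i_\alpha w=t^*i_\alpha\theta,\qquad \tilde t\,L_\eta w=t^*L_\eta\theta,\qquad L_{\mathcal B\Phi}w=-(\Phi\circ\theta)^R.$$

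**(c)** *A $q$-form is killed by $\tilde t$ and by every $i_\alpha$ if and only if it equals $\kappa^L$ for some $\kappa$, which is then unique. Moreover $L_\eta\kappa^L=(\vec\alpha\kappa)^L$.*

*Proof.* For $v\in V_g$ and $c\in C_{t(g)}$, linearity of multiplication gives

$$
(\tilde tv+\tau c)\cdot v=v+\tau\,(c\cdot0_g). \tag{3.1}
$$

(a) By (3.1), $\overrightarrow{\mathcal Bc}=(c^R)^\uparrow$ for $c\in\Gamma(C)$. Hence

$$
(L_\eta c^R)^\uparrow=[\vec\eta,\overrightarrow{\mathcal Bc}]=\overrightarrow{\mathcal B\nabla_\eta c}=((\nabla_\eta c)^R)^\uparrow .
$$

Both claims follow, because $(\phi\otimes c)^R=t^*\phi\otimes c^R$ and $\vec\alpha$ is $t$-related to $\rho(\alpha)$.

(b) The first two claims hold because $t$ relates $\vec\alpha$ to $\rho(\alpha)$, and $\tilde t$ intertwines the flows of $\vec\eta$ and $\rho_{\mathfrak v}(\eta)$. By (3.1), $\overrightarrow{\mathcal B\Phi}$ is the linear vector field with $X=0$ and $av=\Phi(\tilde tv)\cdot0_g$. This gives the third claim.

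(c) The fields $\vec\alpha$ span $\ker Ts$, and $k\mapsto0_g\cdot k$ is a linear isomorphism from $K_{s(g)}$ to $\ker\tilde t\cap V_g$. This proves the first claim.

Let $\Psi_\tau,\psi_\tau$ be the flows of $\vec\eta,\vec\alpha$. Since $\Psi_\tau$ is linear and commutes with right translations, $\Psi_\tau(0_g\cdot k)=0_{\psi_\tau g}\cdot k$. Since $s\circ\psi_\tau=s$, we obtain

$$
\Psi_{-\tau}\big(\kappa^L(T\psi_\tau U)\big)=0_g\cdot\kappa(\psi_\tau g)(Ts\,U).
$$

Differentiate at $\tau=0$. ∎

## 4. Multiplicativity as a linear system

To a triple $(D,l,\theta)$ we attach a system for an unknown $V$-valued $q$-form $w$. It has an algebraic part, a differential part and an initial condition:

$$
\begin{aligned}
&\tilde tw=t^*\theta,\qquad i_\alpha w=l(\alpha)^R\quad\text{for all }\alpha, &&\text{(S1)}\\
&L_\eta w=D(\eta)^R\quad\text{for all }\eta, &&\text{(S2)}\\
&w|_M=\theta. &&\text{(S3)}
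\end{aligned}
$$

**Proposition 2.**

**(a)** *If $\vartheta$ is multiplicative, then (2.3) defines a triple, and $\vartheta$ solves its system.*

**(b)** *If the source fibres are connected, every global solution of the system of a triple is multiplicative, and (2.3) returns that triple.*

*Proof.* Let $P=\{(g,h):t(g)=t(h)\}$, and let $\mu:P\to G$ be the submersion $\mu(g,h)=g^{-1}h$. Its fibre over $k$ is $\{(g,gk):s(g)=t(k)\}$, a copy of a source fibre. The vector fields $Z_\alpha=(\vec\alpha,\vec\alpha)$ span $\ker T\mu$. On $\Omega(P,\mu^*V)$, let $\mathcal L_{Z_\alpha}$ act componentwise in frames pulled back from $G$.

Call $w\in\Omega(G,V)$ *projectable* if $\tilde tw=t^*\bar w$ for some $\bar w\in\Omega(M,E)$. For such $w$ we can define $Qw\in\Omega(P,\mu^*V)$ by

$$
Qw(U,U')=w(U)^{-1}\cdot w(U')\qquad(Tt\,U=Tt\,U').
$$

We need two properties of $Q$. The first is

$$
Qw=0\iff w=\omega^R\ \text{ for some }\omega\in\Omega(M,C). \tag{4.1}
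$$

Indeed, $(c\cdot0_g)^{-1}\cdot(c\cdot0_h)=0_{g^{-1}h}$, so $Q\omega^R=0$. Conversely, $Qw(Tt\,U,U)=0_g$ says that $w(Tt\,U)$ lies in $C$ and that $w(U)=w(Tt\,U)\cdot0_g$.

The second property is

$$
Q\,i_\alpha w=i_{Z_\alpha}Qw,\qquad Q\,L_\eta w=\mathcal L_{Z_\alpha}Qw. \tag{4.2}
$$

Here $i_\alpha w$ and $L_\eta w$ are projectable by Lemma 1(b), and the first equation is immediate. For the second, put $w_\tau=\Psi_{-\tau}\circ w\circ T\psi_\tau$, with $\Psi_\tau,\psi_\tau$ the flows of $\vec\eta,\vec\alpha$. Right invariance gives $\Psi_{-\tau}(v)^{-1}\cdot\Psi_{-\tau}(v')=v^{-1}\cdot v'$ whenever $\tilde tv=\tilde tv'$. Hence

$$
w_\tau(U)^{-1}\cdot w_\tau(U')=Qw(T\psi_\tau U,\,T\psi_\tau U').
$$

Differentiating at $\tau=0$ gives the claim, because $(v,v')\mapsto v^{-1}\cdot v'$ is fibrewise linear.

(a) A morphism preserves units, targets and division. So $\theta=\vartheta|_M$ is $E$-valued, $\tilde t\vartheta=t^*\theta$, and $Q\vartheta=\mu^*\vartheta$. The form $\mu^*\vartheta$ is killed by $i_{Z_\alpha}$ and $\mathcal L_{Z_\alpha}$. By (4.2) and (4.1), each of $i_\alpha\vartheta$ and $L_\eta\vartheta$ has the form $\omega^R$. Restriction to $M$ identifies $\omega$ as $l(\alpha)$ and $D(\eta)$, respectively. In particular these are $C$-valued. By (2.3), $D$ is $\mathbb R$-linear and $l$ is $C^\infty(M)$-linear.

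(b) Let $w$ be a solution. By (4.1) and (4.2), $Qw$ is killed by every $i_{Z_\alpha}$ and $\mathcal L_{Z_\alpha}$, so it is basic for $\mu$. The fibres of $\mu$ are connected, so $Qw=\mu^*w'$ for some $w'\in\Omega^q(G,V)$. By (S3), $w(Tt\,U)$ is a unit, and therefore

$$
w'(U)=Qw(Tt\,U,U)=w(U).
$$

Thus $w(U^{-1}\cdot U')=w(U)^{-1}\cdot w(U')$. Substituting $U'=U\cdot U''$ gives $w(U\cdot U'')=w(U)\cdot w(U'')$, so $w$ is multiplicative. Restricting the system to $M$ gives (2.3). ∎

## 5. The IM equations as compatibility conditions

**Lemma 3.** *Let $(D,l,\theta)$ be any triple, and let $w$ solve (S1) on an open subset of $G$. Put $H_\eta=L_\eta w-D(\eta)^R$, the error in (S2). Then, on that subset,*

$$
\begin{aligned}
H_{\mathcal B\Phi}&=-\big(D(\mathcal B\Phi)+\Phi\circ\theta\big)^R, &&(1)\\
H_{f\eta}-(t^*f)H_\eta&=\big(fD(\eta)+df\wedge l(\alpha)-D(f\eta)\big)^R, &&(2)\\
L_\eta H_{\eta'}-L_{\eta'}H_\eta-H_{[\eta,\eta']}&=\big(D([\eta,\eta'])-L_\eta D(\eta')+L_{\eta'}D(\eta)\big)^R, &&(3)\\
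i_\beta H_\eta&=\big(L_\eta l(\beta)-l([\alpha,\beta])-i_\beta D(\eta)\big)^R, &&(4)\\
0&=\big(i_\alpha l(\beta)+i_\beta l(\alpha)\big)^R, &&(5)\\
\tilde tH_\eta&=t^*\big(L_\eta\theta-\partial D(\eta)\big), &&(6)\\
0&=t^*\big(i_\alpha\theta-\partial\, l(\alpha)\big). &&(7)
\end{aligned}
$$

*Proof.* Lines (1), (6) and (7) are the three formulas of Lemma 1(b), combined with (S1) and $\tilde t\,\omega^R=t^*(\partial\omega)$.

For lines (2)–(5), note that $\overrightarrow{f\eta}=(t^*f)\vec\eta$. By (2.1) and skew-symmetry,

$$
\begin{aligned}
L_{f\eta}&=(t^*f)L_\eta+t^*df\wedge i_\alpha, & [L_\eta,L_{\eta'}]&=L_{[\eta,\eta']},\\
i_\beta L_\eta&=L_\eta i_\beta-i_{[\alpha,\beta]}, & i_\alpha i_\beta+i_\beta i_\alpha&=0 .
\end{aligned}
$$

Apply these four identities to $w$, then use (S1) and Lemma 1(a). ∎

The seven bracketed expressions on the right of (1)–(7) vanish exactly when (C1), (C2), (IM1), …, (IM5) hold, in that order.

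## 6. Proof of the theorem

### Differentiation

Let $\vartheta$ be multiplicative. By Proposition 2(a), Lemma 3 applies on all of $G$ with $w=\vartheta$ and $H=0$. The maps $\omega\mapsto\omega^R$ and $t^*$ are injective, so $(D,l,\theta)$ is an IM form.

### Uniqueness

From now on the source fibres are connected. By Lemma 1(c):

> $(*)$ If $w$ solves (S1) and (S2) on an open set, then the solutions of (S1) and (S2) on that set are exactly the forms $w+\kappa^L$ with $\kappa$ locally constant along source fibres.

Two multiplicative forms with the same triple therefore differ by $\kappa^L$, with $\kappa$ constant on each source fibre. By (S3), $\kappa$ vanishes at the units. Hence $\kappa=0$.

### Existence

Let $(D,l,\theta)$ be an IM form. By Proposition 2(b), it suffices to solve its system.

**Step 1: (S1) has a solution near each $g\in G$.** Choose $\alpha_1,\dots,\alpha_r\in\Gamma(A)$ forming a frame near $t(g)$, and write $i_j=i_{\alpha_j}$. Near $g$, choose 1-forms $\phi^j$ with $\phi^j(\vec\alpha_k)=\delta^j_k$. Since $\tilde t$ is fibrewise surjective, there is a form $w_0$ near $g$ with $\tilde tw_0=t^*\theta$. Define recursively

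$$
e_j=l(\alpha_j)^R-i_jw_{j-1},\qquad w_j=w_{j-1}+\phi^j\wedge e_j .
$$

We claim that $\tilde tw_j=t^*\theta$ and that $i_kw_j=l(\alpha_k)^R$ for $k\le j$. Assume this for $j-1$. Then (IM5) gives

$$
\tilde te_j=t^*\big(\partial\,l(\alpha_j)-i_j\theta\big)=0,
$$

and (IM3) gives

$$
i_je_j=\big(i_jl(\alpha_j)\big)^R=0,\qquad
i_ke_j=\big(i_kl(\alpha_j)+i_jl(\alpha_k)\big)^R=0\quad(k<j).
$$

So $\tilde tw_j=\tilde tw_{j-1}$, and $i_kw_j=i_kw_{j-1}+\delta^j_ke_j$ for $k\le j$. This proves the claim. Since $l$ is a bundle map, $w=w_r$ solves (S1) near $g$.

**Step 2: (S1) and (S2) have a common solution near each $g\in G$.** Shrink the domain of $w$ to a *box*: an open set $O\cong\mathbb B\times s(O)$ on which $s$ is the second projection, with $\mathbb B\subset\mathbb R^r$ the open unit ball. All right-hand sides in Lemma 3 now vanish. This has three consequences.

- By (4), (6) and Lemma 1(c), $H_\eta=\gamma_\eta^L$ for a unique section $\gamma_\eta$ of $s^*F$ over $O$.

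- By (1) and (2.2), $\gamma_\eta$ depends only on $\alpha$, and every $\alpha$ occurs. By (2), it is $C^\infty(M)$-linear in $\alpha$ via $t^*$. So its value at $h\in O$ depends only on $\alpha(t(h))$, that is, on $\vec\alpha(h)$. Hence $\gamma_\eta=\gamma(\vec\alpha)$ for a smooth section $\gamma$ of $(\ker Ts)^*\otimes s^*F$ over $O$.

- By (3) and Lemma 1(c),
$$\vec\alpha\big(\gamma(\vec\alpha')\big)-\vec\alpha'\big(\gamma(\vec\alpha)\big)-\gamma([\vec\alpha,\vec\alpha'])=0 .$$

Thus $\gamma$ is a closed $F_x$-valued 1-form on each ball $\mathbb B\times\{x\}$. By the Poincaré lemma, the smooth section

$$
\kappa(b,x)=\int_0^1\gamma_{(\tau b,x)}(b)\,d\tau
$$

of $s^*F$ satisfies $\vec\alpha\kappa=\gamma(\vec\alpha)$ for all $\alpha$. Then $L_\eta\kappa^L=H_\eta$, so $w-\kappa^L$ solves (S1) and (S2) on $O$.

**Step 3: gluing.** Cover $G$ by boxes $O_i$ carrying solutions $\vartheta_i$ of (S1) and (S2). By $(*)$,

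$$
\vartheta_i-\vartheta_j=\kappa_{ij}^L\quad\text{on }O_i\cap O_j,
$$

where $\kappa_{ij}$ is smooth and locally constant along source fibres.

Fix $x\in M$. On $s^{-1}(x)$, the $\kappa_{ij}$ form a Čech cocycle of locally constant $F_x$-valued functions. They are the transition functions of a principal bundle over $s^{-1}(x)$ with discrete group $F_x$, which is a covering space. Let

$$
o_x:\pi_1(s^{-1}(x))\to F_x
$$

be its monodromy. Since $s^{-1}(x)$ is simply connected, $o_x=0$. This is the only use of simple connectivity.

The covering therefore has a section. Each nonempty $O_i\cap s^{-1}(x)$ is a ball, so a section amounts to constants $\kappa_i(x)\in F_x$, one for each $i$ with $x\in s(O_i)$, such that

$$
\kappa_j(x)-\kappa_i(x)=\kappa_{ij}\quad\text{on }O_i\cap O_j\cap s^{-1}(x). \tag{6.1}
$$

If $O_i$ contains the unit $x$, then $\theta_x-(\vartheta_i|_M)_x$ is killed by $\tilde t$, so it lies in $F_x$. By adding one constant to all the $\kappa_j(x)$, we arrange that

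$$
\kappa_i(x)=\theta_x-(\vartheta_i|_M)_x \tag{6.2}
$$

for one such $i$. By (6.1), this then holds for every such $i$.

Doing this for every $x$ defines sections $\kappa_i$ of $F$ over $s(O_i)$. We check that they are smooth near any given $x$.

- If $O_i$ contains the unit $x$, then (6.2) holds near $x$, so $\kappa_i$ is smooth near $x$.
- If $O_i\cap O_j$ meets $s^{-1}(x)$, choose a local section $\sigma$ of $s$ near $x$ with values in $O_i\cap O_j$. By (6.1), $\kappa_j=\kappa_i+\kappa_{ij}\circ\sigma$ near $x$. So smoothness near $x$ passes from $\kappa_i$ to $\kappa_j$.

Since $s^{-1}(x)$ is connected, every box meeting it is joined to a box containing the unit $x$ by a finite chain of such overlaps. Hence all the $\kappa_i$ are smooth.

By (6.1), the forms $\vartheta_i+(\kappa_i\circ s)^L$ agree on overlaps and define $\vartheta\in\Omega^q(G,V)$. It solves (S1) and (S2) by $(*)$, and (S3) by (6.2). By Proposition 2(b), $\vartheta$ is multiplicative and its triple is $(D,l,\theta)$. This proves the theorem. ∎

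## 7. Source-connected groupoids

Suppose only that the source fibres are connected. Steps 1 and 2 still apply, so every IM form has monodromy homomorphisms

$$
o_x:\pi_1(s^{-1}(x))\to F_x\cong\wedge^qT_x^*M\otimes C_x ,
$$

where inversion in $V$ identifies $K$ with $C$. They do not depend on the family $(O_i,\vartheta_i)$, because any two families define the same covering as their union.

**Corollary.** *If $G$ is source-connected, then (2.3) is injective, and its image consists of the IM forms with $o_x=0$ for all $x\in M$. In particular, it is bijective if $H^1(s^{-1}(x);\mathbb R)=0$ for all $x$, or if $q>\dim M$.*

*Proof.* Uniqueness used only connectedness, and existence used only connectedness and $o_x=0$. Conversely, if the IM form comes from a multiplicative $\vartheta$, take $\vartheta_i=\vartheta|_{O_i}$. Then $\kappa_{ij}=0$, so $o_x=0$. In both special cases, $\mathrm{Hom}(\pi_1(s^{-1}(x)),F_x)=0$. ∎
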